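\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\Sym{\mathfrak{S}}
\def\kk{\mathbf{k}}
\def\KMW{\mathbf{K}^{MW}}
\def\Witt{\mathbf{W}}
\def\II{\mathbf{I}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\title[Flat bundles of complex braid groups]{Flat bundles of complex braid groups are algebraically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} Marin showed that Knizhnik--Zamolodchikov bundles over the configuration space of the plane are topologically trivial. We prove that, for every finite complex reflection group and every finite-dimensional representation of its braid group, the associated flat bundle is trivial as an algebraic vector bundle. Flatness cannot be dropped: the space of $n$ unordered points in $\C$ carries a nontrivial algebraic vector bundle if and only if $n\geq 8$.

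\medskip
\noindent {\bf Keywords.} Braid groups, reflection groups, flat bundles, stably free modules.

\medskip
\noindent {\bf MSC 2020.} 20F36, 20F55, 14F42, 19A13.

\section{Introduction}

Let $W<\GL(V)$ be a finite complex reflection group, $n=\dim V$, and let $X\subset V$ be the complement of the reflecting hyperplanes. The quotient $V/W$ is an affine space, and $Y=X/W$ is the complement in it of the discriminant hypersurface $\Delta=0$. The braid group of $W$ is $B=\pi_1(Y)$. When $W=\Sym_n$ acts on $\C^n$, the variety $Y$ is the space $Y_n$ of squarefree monic polynomials of degree $n$, and $B$ is the ordinary braid group $\B_n$.

A finite-dimensional complex representation $\rho$ of $B$ defines a flat bundle on $Y$. By Deligne's theorem \cite[II.5.9]{De}, this bundle has a unique algebraic structure for which the connection is algebraic with regular singularities. We write $\V(\rho)$ for the resulting algebraic vector bundle.

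If $\rho$ comes from a representation $U$ of $W$, then $\V(\rho)=(X\times U)/W$ is a Knizhnik--Zamolodchikov bundle in the sense of Marin \cite{Ma}. He proved that these are topologically trivial for the symmetric groups, the groups of rank $2$ and eight further exceptional groups, and he asked whether this holds for all $W$. For these particular bundles a classical argument gives the answer: by Chevalley's theorem \cite{Ch}, the module $(\C[V]\otimes U)^W$ is free over $\C[V]^W$. That argument does not apply to general representations of $B$. For those, Adem, Cohen and Cohen \cite{ACC} proved topological triviality for unitary representations of the pure braid groups, and vanishing in $K$-theory for the irreducible representations of $\B_n$ of dimension less than $n$, when $n>6$. Our main result has no hypothesis on $W$ or on $\rho$, and its conclusion is algebraic.

\begin{theo}\label{main}
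For every finite complex reflection group $W$ and every finite-dimensional complex representation $\rho$ of its braid group, the algebraic vector bundle $\V(\rho)$ is trivial. In particular it is holomorphically and topologically trivial.
\end{theo}

Thus the Riemann--Hilbert problem on $Y$ can be solved without apparent singularities. Every $\rho$ is the monodromy of an integrable system $dF=\Omega F$ with regular singularities, where $\Omega$ is a matrix of $1$-forms with coefficients in $\C[V]^W[\Delta^{-1}]$. We make no claim on the order of the poles.

\medskip

The proof has three steps. Step (1) is the observation that all algebraic vector bundles on $Y$ are stably trivial, since $Y$ is an affine open subset of an affine space. The theorem of Fasel, Rao and Swan \cite{FRS} then settles the ranks $\geq n-1$. Step (2) lowers this bound to $n/2$ for the infinite series $G(de,e,n)$, by means of a vanishing theorem for the cohomology of $Y$. Step (3) shows that the irreducible representations of dimension at least $2$ left over by these bounds do not exist, except in type $F_4$, where they come from $\B_3$.

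\medskip

Steps (1) and (2) do not use the connection. One may therefore ask, as in Serre's problem for affine space, whether \emph{all} algebraic vector bundles on $Y$ are trivial. This is false, and for the symmetric groups we determine exactly when it fails.

\begin{theo}\label{second}
\begin{enumerate}
\item If $W=G(de,e,n)$, every algebraic vector bundle of rank at least $n/2$ on $Y$ is trivial.
\item If $n\leq 7$, every algebraic vector bundle on $Y_n$ is trivial.
\item Let $n\geq 8$, and let $\nu$ be the $2$-adic valuation of $\lfloor n/2\rfloor!$. Then $Y_n$ carries a nontrivial algebraic vector bundle of rank $2\lfloor \nu/2\rfloor$.
\end{enumerate}
\end{theo}

The rank in (3) is $2$ for $n=8$, and it is always at least $n/2-\log_2 n-1$. So the bound in (1) is optimal up to a logarithmic term.

Several ideas used below are due to others. The passage from cohomological vanishing to triviality is Morel's obstruction theory \cite{Mo}, used in the same way in \cite[Lemma 2.13]{MS}. The resolution in section \ref{secseries} is an algebraic variant of the methods of Arnold \cite{Ar} and Vassiliev \cite{Va} for discriminants, and modulo $2$ the complex it produces is that of Fuks \cite{Fu}. The motive of $Y_n$ has been studied by Horel \cite{Ho}. In type $A$, the lower bound of step (3) is due to Formanek \cite{Fo}.

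\section{Algebraic preliminaries}\label{secprel}

Varieties are reduced schemes of finite type over $\C$. From now on vector bundles are algebraic, and cohomology is taken in the Nisnevich topology. The functor $\rho\mapsto\V(\rho)$ is exact, and it commutes with tensor products and pullbacks \cite{De}.

A \emph{coefficient sheaf} will mean a strictly $\A^1$-invariant sheaf $M$ of abelian groups on smooth varieties. We recall what we need from Morel's theory; see \cite[Chapters 5 and 6]{Mo}, and \cite{Ba} for another account of (F1)--(F3).

\smallskip
\noindent (F1) The contractions $M_{-1}$, $M_{-2}=(M_{-1})_{-1},\dots$ are coefficient sheaves, and
$H^i(S\times\Gm,M)=H^i(S,M)\oplus H^i(S,M_{-1})$ for smooth $S$. Hence a product of an affine space and a diagonalizable group has no cohomology in positive degrees.

\smallskip
\noindent (F2) Fix an integer $n$. A variety $Z$ of dimension less than $n$ has a Rost--Schmid complex $C(Z)$, natural in $M$, with
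$$C^i(Z)=\bigoplus_{z\in Z,\ \dim z=n-i} M_{-i}(\C(z);\omega_z),$$
where $\omega_z$ is the canonical line of the field $\C(z)$. If $Z$ is closed in a smooth $n$-dimensional variety $P$ with trivial canonical bundle, then $C(Z)$ computes $H^*_Z(P,M)$. If $Z$ is smooth of dimension $n-c$ with trivial canonical bundle, then $H^i(C(Z))=H^{i-c}(Z,M_{-c})$.

\smallskip
\noindent (F3) For $i\geq2$, the groups $M_{-i}(K;\omega)$ have transfers for finite extensions of fields. These are transitive, commute with residues, and satisfy the projection formula for the action of the Grothendieck--Witt ring. Hence a finite morphism $Z'\to Z$ induces, functorially, a morphism of complexes $C(Z')\to C(Z)$. (The morphisms we use are birational on the components of dimension $n-1$, so no transfer is needed in degree $1$.)

\smallskip
\noindent (F4) For $m\geq 2$, the space $\A^m\setminus 0$ is $\A^1$-$(m-2)$-connected. Its homotopy sheaf in degree $m-1$ is the Milnor--Witt sheaf $\KMW_m$, and the higher ones are coefficient sheaves. If $S$ is smooth affine and $m\geq3$, the $\A^1$-homotopy classes of maps $S\to\A^m\setminus0$ are in bijection with the unimodular rows of length $m$ on $S$ modulo elementary matrices (\cite[Theorem 2.1]{Fa} and \cite[Corollary 4.2.6]{AHW}).

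\begin{prop}\label{base}
Let $Y$ be a nonempty affine open subset of $\A^n$, and let $E$ be a vector bundle of rank $r$ on $Y$. Then $E$ is stably trivial. It is trivial in each of the following cases:
\begin{enumerate}
\item $r=1$;
\item $r\geq n-1$;
\item $r\geq2$, and $H^i(Y,M)=0$ for all $i\geq r$ and all coefficient sheaves $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The bundle $E$ extends to a coherent sheaf on $\A^n$, which has a finite free resolution. The restriction of this resolution to the affine variety $Y$ splits, so $E$ is stably trivial. Taking determinants gives (1).

On a smooth affine complex variety of dimension $n$, stably trivial bundles of rank at least $n-1$ are trivial. This is due to Bass for $r>n$, to Suslin \cite{Su} for $r=n$, and to Fasel, Rao and Swan \cite{FRS} for $r=n-1$. This gives (2).

For (3), it suffices by descending induction to show that a bundle $E'$ with $E'\oplus\mathcal O\simeq\mathcal O^m$ and $m>r$ is trivial. Such a bundle is the kernel of a unimodular row $Y\to\A^m\setminus0$. The obstructions to a null-homotopy of this map lie in the groups $H^i(Y,\pi_i^{\A^1}(\A^m\setminus0))$ with $i\geq m-1$, which vanish. By (F4) the row is equivalent to $(1,0,\dots,0)$.
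\end{proof}

\section{The infinite series}\label{secseries}

Let $P_n\simeq\A^n$ be the space of monic polynomials of degree $n$. For $e,n\geq1$ we put
$$P_{n,e}=\{(f,b)\in P_n\times\Gm \mid f(0)=b^e\}\simeq\A^{n-1}\times\Gm ,$$
and we let $Y_{n,e}\subset P_{n,e}$ be the open subset where $f$ is squarefree.

A system of basic invariants of $W=G(de,e,n)$ is given by the nonconstant terms of $f=\prod_i(x+z_i^{de})$, apart from $x^n$, together with $b=(z_1\cdots z_n)^d$. They satisfy $f(0)=b^e$. If $d\geq2$, they identify $Y$ with $Y_{n,e}$. If $d=1$ and $n\geq2$, the value $b=0$ is also allowed. Then $Y$ is the union of the open subset $Y_{n,e}$ and of the smooth divisor $\{b=0\}$, which is isomorphic to $Y_{n-1,1}$ through $f\mapsto f/x$.

\subsection{A resolution of the discriminant}

Let $P$ be either $P_n$ or $P_{n,e}$, and let $D\subset P$ be the locus where $f$ has a multiple root. Put $\ell=\lfloor n/2\rfloor$. We consider the sequences $\kk=(k_1,\dots,k_m)$ of positive integers with $m\geq1$ whose \emph{weight} $|\kk|=\sum k_i$ is at most $\ell$. Let $Z_\kk\to P$ be the base change of the finite morphism
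$$P_{n-2|\kk|}\times P_{k_1}\times\dots\times P_{k_m}\to P_n,\qquad (g,h_1,\dots,h_m)\mapsto g\,h_1^2\cdots h_m^2 .$$
The variety $Z_\kk$ has dimension $n-|\kk|$. If $P=P_n$, it is an affine space. If $P=P_{n,e}$, it is defined by $g(0)\prod h_i(0)^2=b^e$ with $b\neq0$, so it is the product of an affine space and a diagonalizable group.

We also put $Z_\emptyset=D$, with $m=0$ and $g=f$. For $m\geq1$ there are finite morphisms $\partial_0,\dots,\partial_{m-1}$ from $Z_\kk$ to varieties indexed by sequences of length $m-1$. The morphism $\partial_0$ replaces $(g,h_1)$ by $gh_1^2$, and for $i\geq1$ the morphism $\partial_i$ replaces $(h_i,h_{i+1})$ by $h_ih_{i+1}$. By (F3) and associativity, $\partial=\sum(-1)^i\partial_{i*}$ is a morphism of complexes with $\partial^2=0$.

\begin{lemma}\label{resolution}
For every coefficient sheaf, the following sequence of complexes is exact:
$$\cdots\xrightarrow{\ \partial\ }\bigoplus_{m=2}C(Z_\kk)\xrightarrow{\ \partial\ }\bigoplus_{m=1}C(Z_\kk)\xrightarrow{\ \partial\ }C(D)\to0 .$$
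\end{lemma}

\begin{proof}
Fix a Rost--Schmid degree, and let $K$ be the resulting complex of abelian groups. Call a point of $Z_\kk$ \emph{simple} if its polynomial $g$ is squarefree. No point of $Z_\emptyset$ is simple. The morphisms $\partial_i$ with $i\geq1$ do not change $g$, and the image of $\partial_0$ contains no simple point. So the summands indexed by nonsimple points form a subcomplex $K'$, and $K$ is the mapping cone of the morphism from $K/K'$ (shifted) to $K'$ given by $\partial_{0*}$.

Over a field of characteristic $0$, a monic polynomial which is not squarefree can be written in exactly one way as $gh^2$, with $g$ monic and squarefree and $h$ monic of positive degree. Hence $\partial_0$ is a bijection from the simple points of length $m$ onto the nonsimple points of length $m-1$, and it preserves residue fields. So $K$ is the cone of an isomorphism, and it is exact.
\end{proof}

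By (F1) and (F2), the cohomology of $C(Z_\kk)$ is concentrated in degree $|\kk|$ when $m\geq1$. Moreover $H^{i+1}(C(D))=H^{i+1}_D(P,M)=H^i(P\setminus D,M)$ for $i\geq1$. Filtering the bounded double complex of lemma \ref{resolution} by $m$, we obtain the following.

\begin{prop}\label{spectral}
There is a spectral sequence, natural in $M$, which converges to $H^*(P\setminus D,M)$ in positive degrees and has first page
$$E_1=\bigoplus_{m\geq1,\ |\kk|\leq\ell}H^0(Z_\kk,M_{-|\kk|}).$$
The summand indexed by $\kk$ has total degree $|\kk|-m$. The differential $d_s$ lowers $m$ by $s$ and lowers the weight by $s-1$. In particular
$$H^i(Y_n,M)=H^i(Y_{n,e},M)=0\quad\text{for } i\geq\max(1,\lfloor n/2\rfloor).$$
\end{prop}

\subsection{Proof of theorem \ref{second} (1)}

By proposition \ref{base} we may assume $n\geq2$, and it suffices to show that $H^i(Y,M)=0$ for $i\geq\max(2,n/2)$. For $d\geq2$ this is contained in proposition \ref{spectral}. For $d=1$, applying (F2) to the divisor $b=0$ gives an exact sequence
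$$H^{i-1}(Y_{n-1,1},M_{-1})\to H^i(Y,M)\to H^i(Y_{n,e},M).$$
Since $i-1\geq\max(1,\lfloor (n-1)/2\rfloor)$, both outer terms vanish. \qed

\section{Representations of small dimension}

\subsection{A lower bound}

For a finite graph $\Gamma$, let $A(\Gamma)$ be the Artin group generated by its vertices. Two vertices $i,j$ satisfy $iji=jij$ if they are joined by an edge, and they commute otherwise. Let $\Gamma_5$ be the graph with vertices $s,t,u,v,w$ and edges $st$, $tu$, $uv$, $tw$, $uw$. Let $\Gamma_6$ be obtained from it by adding a vertex $x$ and the edge $vx$.

In this subsection $\Gamma$ is one of the graphs $A_n$ ($n\geq4$), $E_6$, $E_7$, $E_8$, $\Gamma_5$, $\Gamma_6$, and $n$ is its number of vertices. All the generators of $A(\Gamma)$ are conjugate, and inspection shows the following.
\begin{itemize}
\item[(a)] Some vertex $s$ has only one neighbour, and the $n-2$ other vertices form a graph of type $A_{n-2}$.
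\item[(b)] If $T$ is a set of vertices with $1<|T|<n$, some vertex outside $T$ is joined to some but not all elements of $T$.
\end{itemize}

\begin{lemma}\label{corank}
Let $c$ be a complex matrix indexed by the vertices of $\Gamma$. Assume that its diagonal entries are all equal to $\lambda$, that $c_{ij}c_{ji}=1$ if $i$ and $j$ are joined, and that its other entries vanish. Then $c$ has rank at least $n-1$.
\end{lemma}

\begin{proof}
After conjugation by a diagonal matrix, the entries along a chosen spanning tree are equal to $1$. In types $A$ and $E$, the matrix $c-\lambda$ is then the adjacency matrix. Its eigenvalues are the numbers $2\cos(\pi m/h)$, where $h$ is the Coxeter number and $m$ runs over the exponents. In these types they are simple.

For $\Gamma_5$ and $\Gamma_6$, we may assume that all the entries on edges are $1$ except $c_{tw}=\gamma$ and $c_{wt}=\gamma^{-1}$. Suppose that the kernel has dimension at least $2$. It then contains a nonzero vector $a$ which vanishes at $v$ (for $\Gamma_5$) or at $x$ (for $\Gamma_6$). The rows $x$ and $v$ give $a_v=a_u=0$, and the rows $u,w,s,t$ read
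$$a_t+a_w=0,\quad \gamma^{-1}a_t+\lambda a_w=0,\quad \lambda a_s+a_t=0,\quad a_s+\lambda a_t+\gamma a_w=0 .$$
Since $a\neq0$ we may take $a_t=1$. We get in turn $a_w=-1$, $\lambda\gamma=1$, $a_s=-\gamma$ and $\lambda=2\gamma$.

The kernel also contains a nonzero vector $a'$ with $a'_s=0$. The row $s$ gives $a'_t=0$, and the rows $t,w$ give $a'_u+\gamma a'_w=a'_u+\lambda a'_w=0$. As $\lambda\neq\gamma$, we get $a'_u=a'_w=0$. The rows $u,v$ then force $a'=0$, a contradiction.
\end{proof}

We shall use that the derived subgroup of $\B_m=A(A_{m-1})$ is perfect for $m\geq5$ \cite{GL}. It implies:
\begin{itemize}
\item[($*$)] if $m\geq5$, a representation of $\B_m$ whose composition factors all have dimension $1$ takes the same value on all the Artin generators.
\end{itemize}
Indeed its image is solvable, hence abelian, and the generators are conjugate.

\begin{prop}\label{bound}
An irreducible representation of $A(\Gamma)$ of dimension $r>1$ satisfies $r\geq n-1$.
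\end{prop}

\begin{proof}
We use induction on $n$. Suppose that $\rho$ is irreducible with $2\leq r\leq n-2$.

\emph{The vertices have distinct images.} Let $T$ be the set of vertices having some given image. Two elements which commute and satisfy the braid relation are equal. So a vertex which is joined to one element of $T$ and not to another belongs to $T$. Since $\rho$ is not abelian, (b) gives $|T|\leq1$. In particular, the images of two joined vertices do not commute.

\emph{For $s$ as in (a), some $\rho(s)-\mu$ has rank at most $1$.} The matrix $\rho(s)$ commutes with the image of $A(A_{n-2})=\B_{n-1}$, so its centralizer is not commutative. Hence it has an eigenspace of dimension at least $2$. If $n\leq5$ then $r\leq3$, and this proves the claim.

If $n\geq6$, then by ($*$) and the induction hypothesis the restriction of $\rho$ to $\B_{n-1}$ has a composition factor $U$ of dimension at least $n-3$. Thus $U$ has dimension at least $\max(3,r-1)$, and there is at most one other factor, of dimension $1$. So $U$ is a submodule or a quotient, and it is unique as such. By Schur's lemma $\rho(s)$ acts on it by a scalar $\mu$, which proves the claim.

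\emph{Conclusion.} Since $r\geq2$, the scalar $\mu$ is an eigenvalue of $\rho(s)$, so it is nonzero. After twisting by a character, every vertex $i$ has image $1+p_i$, where $p_i=v_i\otimes\varphi_i$ has rank $1$. The trace of $p_i$ is $q-1$, where $q=\det\rho(s)\neq0$. The matrix $c_{ij}=\varphi_i(v_j)$ has rank at most $r$, and its diagonal entries are $q-1$.

If $i$ and $j$ are joined, the braid relation reads
$$(q+c_{ij}c_{ji})(p_i-p_j)=0,$$
so $c_{ij}c_{ji}=-q$. Now let $i\neq j$ be not joined, and suppose that $c_{ij}\neq0$. Then $p_ip_j=p_jp_i\neq0$, so $p_i$ and $p_j$ are proportional and have nonzero trace. Their traces being equal, we get $p_i=p_j$, which has been excluded. Hence lemma \ref{corank} applies to $c/\sqrt{-q}$ and gives $r\geq n-1$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{main}}

Exact sequences of vector bundles on the affine variety $Y$ split, so we may assume that $\rho$ is irreducible. If $W$ is reducible, then $Y$ is the product of the varieties attached to its irreducible factors and of an affine space, and $\rho$ is an external tensor product. So we may also assume that $W$ is irreducible. By proposition \ref{base}, there remains the case where $r=\dim\rho$ satisfies $2\leq r\leq n-2$. In particular $n\geq4$. We go through the Shephard--Todd classification \cite{ST}.

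\smallskip
\emph{Types $A_n$, $E_6$, $E_7$, $E_8$, $G_{32}$, $G_{33}$, $G_{34}$.} For the Coxeter groups, $B$ is the corresponding Artin group, and for $G_{32}$ it is $\B_5$; see \cite{BMR}. For $G_{33}$ and $G_{34}$, it is a quotient of $A(\Gamma_5)$ and $A(\Gamma_6)$ respectively. This is read off the diagrams of Bessis and Michel \cite{BM}, whose presentations are proved in \cite[Theorem 0.6]{Be}. By proposition \ref{bound}, no such $\rho$ exists.

\smallskip
\emph{Type $G(de,e,n)$.} By theorem \ref{second} (1) we may assume that $2\leq r<n/2$, so that $n\geq5$ and $r<n-2$. We show that this cannot happen.

As $Y_{n,e}$ is a dense open subset of the smooth variety $Y$, the group $B$ is a quotient of $\pi_1(Y_{n,e})$. The group $\pi_1(Y_{n,1})$ is the Artin group of type $B_n$. It is generated by the Artin generators $\sigma_1,\dots,\sigma_{n-1}$ of $\B_n$ and by a loop $\tau$ in which one root turns around $0$, and $\tau$ commutes with $\sigma_i$ for $i\geq2$. The covering $Y_{n,e}\to Y_{n,1}$ extracts an $e$-th root of $f(0)$. So $\pi_1(Y_{n,e})$ is the kernel of the morphism to $\Z/e$ given by $\tau\mapsto1$ and $\sigma_i\mapsto0$. By Schreier's lemma, it is generated by
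$$\tau^e,\qquad t_j=\tau^j\sigma_1\tau^{-j}\quad(0\leq j<e),\qquad \sigma_2,\dots,\sigma_{n-1}.$$
Each family $(t_j,\sigma_2,\dots,\sigma_{n-1})$ satisfies the defining relations of $\B_n$. Since $r<n-2$, proposition \ref{bound} and ($*$) show that all its members have the image $\rho(\sigma_2)$. This matrix commutes with $\rho(\tau^e)$. So $\rho$ is abelian, a contradiction.

\smallskip
The remaining groups are $F_4$, $H_4$, $G_{29}$ and $G_{31}$, with $r=2$. Proposition \ref{rank4} below treats them and completes the proof. \qed

\section{Groups of rank 4}

\begin{prop}\label{rank4}
In types $H_4$, $G_{29}$ and $G_{31}$, the group $B$ has no irreducible representation of dimension $2$. In type $F_4$, the bundle attached to any such representation is trivial.
\end{prop}

\begin{proof}
Let $\rho$ be irreducible of dimension $2$. We denote the generators of $B$ and their images by the same letters. We use repeatedly that commutation is an equivalence relation on nonscalar $2\times2$ matrices. In the first three types the generators are conjugate, so none of them is scalar.

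In type $H_4$, let $a,b,c,d$ be the generators in the order of the diagram. The relations $ca=ac$, $ad=da$, $db=bd$ show that $\rho$ is abelian, a contradiction.

For $G_{29}$ and $G_{31}$ we use the presentations of \cite{BM} and \cite[Theorem 0.6]{Be}. In type $G_{29}$, the generators $s,t,u,v$ satisfy, among other relations,
$$sts=tst,\quad tut=utu,\quad uvu=vuv,\quad tvtv=vtvt,\quad su=us,\quad sv=vs .$$
So $u$ and $v$ commute, and hence $u=v$. Then $tut=utu$ and $tutu=utut$ give $t=u$, and $\rho$ is abelian.

In type $G_{31}$, the generators $s,t,u,v,w$ are joined in this order by braid relations of length $3$, and they satisfy
$$sv=vs,\quad tv=vt,\quad tw=wt,\quad suw=wsu .$$
So $s,t,v,w$ commute with each other. The last relation then gives $uw=wu$, and again $\rho$ is abelian.

\smallskip
In type $F_4$, let $a,b,c,d$ be the generators in the order of the diagram. They form two conjugacy classes, $\{a,b\}$ and $\{c,d\}$. The argument used for $H_4$ shows that one of the generators is scalar. By symmetry we may assume that $c=d$ is scalar. Twisting by a character does not change $\V(\rho)$, by proposition \ref{base} (1), so we may assume that $c=d=1$. Let $D_1\subset V/W$ be the component of the discriminant corresponding to $\{a,b\}$. The local system has trivial monodromy around the other component, so it extends to $Y'=(V/W)\setminus D_1$.

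Let $W_0$ be the normal subgroup of $W$ generated by the reflections in the class of $c$. It has type $D_4$, and $W/W_0\simeq\Sym_3$. Choosing an $\Sym_3$-stable space of basic invariants of $W_0$, we identify $V/W_0$ with a faithful $4$-dimensional representation of $\Sym_3$. The transpositions are the images of the reflections in the class of $a$. Each of them fixes a hypersurface pointwise, so it acts as a reflection. Hence this representation is the sum of the permutation representation $\C^3$ and a trivial line.

The stabilizers in $W$ of points of $V$ are generated by reflections, by Steinberg's theorem. So $\Sym_3$ acts freely exactly above $Y'$, and $Y'\simeq Y_3\times\A^1$. It follows that $\V(\rho)$ is pulled back from a bundle of rank $2$ on $Y_3$, which is trivial by proposition \ref{base} (2).
\end{proof}

\section{Bundles which are not flat}

In this section we prove parts (2) and (3) of theorem \ref{second}. As before $\ell=\lfloor n/2\rfloor$, and $\nu$ is the $2$-adic valuation of $\ell!$.

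We write $\Witt$ for the sheaf of Witt rings and $\II^j$ for the powers of its fundamental ideal, with $\II^j=\Witt$ for $j\leq0$. These are coefficient sheaves, with $(\II^j)_{-1}=\II^{j-1}$ and $(\KMW_j)_{-1}=\KMW_{j-1}$. The sheaf $\KMW_0$ is the sheaf of Grothendieck--Witt rings, and $\KMW_j=\Witt$ for $j<0$. We have $\KMW_0(\C)=\Z$, $\Witt(\C)=\F_2$, and $\II^j(\C)=0$ for $j>0$. Since $-1$ is a square, the sheaf $\Witt$ is killed by $2$.

\subsection{The cohomology of $Y_n$}

Take $P=P_n$ in proposition \ref{spectral}. Each $Z_\kk$ is an affine space, so it contributes $M_{-|\kk|}(\C)$ to $E_1$. The differential $d_1$ preserves the weight, so only the $\partial_i$ with $i\geq1$ contribute to it. Such a $\partial_i$ is a finite surjective morphism of affine spaces, of degree $\binom{k_i+k_{i+1}}{k_i}$. By the projection formula, it acts on $M_{-|\kk|}(\C)$ as multiplication by $\partial_{i*}(1)\in\KMW_0(\C)=\Z$, and this integer is its degree. Therefore
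\begin{equation}\label{e1}
(E_1,d_1)=\bigoplus_{j=1}^{\ell}L_j\otimes M_{-j}(\C),
\end{equation}
where $L_j$ is the part of weight $j$ of the reduced bar complex of the divided power algebra $\Lambda$ on one generator of weight $1$. For a field $K$, the group $H^{j-m}(L_j\otimes K)$ is the part of weight $j$ of $\Tor_m^{\Lambda\otimes K}(K,K)$.

The algebra $\Lambda\otimes\Q$ is polynomial, so $L_j\otimes\Q$ has no cohomology in positive degrees. The algebra $\Lambda\otimes\F_2$ is the tensor product of the algebras $\F_2[y_a]/(y_a^2)$ for $a\geq0$, where $y_a$ has weight $2^a$. So the dimension of $H^{j-m}(L_j\otimes\F_2)$ is the number of partitions of $j$ into $m$ powers of $2$, as in \cite{Fu}. By Legendre's formula, the $2$-adic valuation $v_2(j!)$ is $j$ minus the number of ones in the binary expansion of $j$. Hence
\begin{equation}\label{fuks}
H^i(L_j\otimes\F_2)\neq0\iff 0\leq i\leq v_2(j!).
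\end{equation}

\begin{prop}\label{cohom}
Let $M$ be a coefficient sheaf and let $i\geq1$.
\begin{enumerate}
\item If $M$ is a sheaf of $\Q$-vector spaces, then $H^i(Y_n,M)=0$.
\item If $M$ is a sheaf of $\Z_{(2)}$-modules and $i>\nu$, then $H^i(Y_n,M)=0$.
\item If $i\leq\nu$, then $H^i(Y_n,\Witt)\neq0$.
\item The natural map $H^i(Y_n,\KMW_{i+1})\to H^i(Y_n,\Witt)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{e1}. The complex $L_j\otimes\Z_{(2)}$ is homotopy equivalent to a complex of finitely generated free modules whose differential vanishes modulo $2$. By \eqref{fuks}, that complex is zero in degrees greater than $v_2(j!)$. This gives (2).

For (3), by \eqref{fuks} the page $E_2$ for $\Witt$ contains a nonzero class of weight $\ell$ and degree $i$. The higher differentials lower the weight, so this class is not hit by any of them. The spectral sequence for $\II^\ell$ is concentrated in weight $\ell$, so it degenerates at $E_2$. Its first page maps isomorphically onto the part of weight $\ell$ of the first page for $\Witt$. Hence our class is also a permanent cycle, and it survives.

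For (4), both groups are computed by $H^{i+1}(C(D))$. The map between the two complexes is surjective in degree $i+1$, where it is given by $\KMW_0\to\Witt$, and it is bijective in degree $i+2$. So every cocycle lifts to a cocycle.
\end{proof}

\subsection{Proof of theorem \ref{second} (2)}

Let $n\leq7$. By propositions \ref{base} and \ref{spectral}, only bundles of rank $2$ with $\ell=3$ remain to be considered. They have trivial determinant, so they come from $\SL_2$-torsors, which are classified by the $\A^1$-homotopy classes of maps $Y_n\to B\SL_2$ \cite{AHW}. Since $\SL_2$ is $\A^1$-equivalent to $\A^2\setminus0$, the space $B\SL_2$ is $\A^1$-simply connected, with second homotopy sheaf $\KMW_2$. The cohomology of $Y_n$ vanishes in degrees at least $3$, so it suffices to show that $H^2(Y_n,\KMW_2)=0$.

In \eqref{e1}, the only term of degree $2$ is indexed by $\kk=(3)$. It is $(\KMW_2)_{-3}(\C)=\F_2$. The term indexed by $(2,1)$ maps onto it, by multiplication by $\pm3$. \qed

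\subsection{Proof of theorem \ref{second} (3)}

Let $n\geq8$, so that $\nu\geq3$. Put $r=2\lfloor\nu/2\rfloor$. Then $r$ is even, $r\geq2$, and $\nu-1\leq r\leq\nu$. Let
$$\iota\in H^r(\A^{r+1}\setminus0,\KMW_{r+1})$$
be the fundamental class. Its image $\bar\iota$ generates $H^r(\A^{r+1}\setminus0,\Witt)$, a group which the residue at the origin identifies with $\Witt(\C)=\F_2$.

\begin{lemma}\label{row}
There is a morphism $\phi:Y_n\to\A^{r+1}\setminus0$ with $\phi^*\bar\iota\neq0$.
\end{lemma}

\begin{proof}
By proposition \ref{cohom} (3) and (4), some class $\xi\in H^r(Y_n,\KMW_{r+1})$ has nonzero image in $H^r(Y_n,\Witt)$.

Let $S$ be the $\A^1$-localization of $\A^{r+1}\setminus0$, a simply connected sheaf of spaces. For a subring $R\subset\Q$, let $S_R$ be its $R$-localization (compare \cite{AFH}). It is obtained by representing $S$ by a presheaf of simply connected spaces, localizing each of these spaces, and sheafifying. Its homotopy sheaves $\pi_i(S)\otimes R$ are filtered colimits of coefficient sheaves, hence coefficient sheaves. The space $S$ is the homotopy pullback of
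$$S_{\Z_{(2)}}\longrightarrow S_\Q\longleftarrow S_{\Z[1/2]},$$
because this holds before sheafification and sheafification is left exact.

The class $\xi$ defines a map from $Y_n$ to the first nontrivial Postnikov stage $K(\KMW_{r+1}\otimes\Z_{(2)},r)$ of $S_{\Z_{(2)}}$. The obstructions to lifting it to $S_{\Z_{(2)}}$ lie in the groups $H^{i+1}(Y_n,\pi_i(S)\otimes\Z_{(2)})$ with $i\geq r+1$. They vanish by proposition \ref{cohom} (2), since $r+2>\nu$. By proposition \ref{cohom} (1), the lift becomes null-homotopic in $S_\Q$. Together with the constant map to $S_{\Z[1/2]}$, it therefore defines a map $Y_n\to S$. By (F4), this map is represented by a morphism $\phi$.

The classes $\phi^*\iota$ and $\xi$ have the same image in $H^r(Y_n,\KMW_{r+1}\otimes\Z_{(2)})$. Since $\Witt$ is killed by $2$, they have the same image in $H^r(Y_n,\Witt)$.
\end{proof}

A bundle of rank $r$ with trivialized determinant has an Euler class in $H^r(-,\Witt)$ \cite{Fa2}. This class commutes with pullbacks and vanishes if the bundle has a nowhere vanishing section. It is represented by the zero locus of any transversal section, with the induced orientation.

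On $\A^{r+1}\setminus0$, with coordinates $x_0,\dots,x_r$, consider the bundle
$$E_0=\mathcal O^{r+1}/\mathcal O\cdot(x_0e_0+\dots+x_re_r),$$
with its natural orientation. We recall the computation of its Euler class, which is well known (compare \cite{AF}). The section $e_0$ vanishes transversally along the punctured axis $x_1=\dots=x_r=0$. Near this axis, $e_1,\dots,e_r$ is a basis of $E_0$, the orientation sends $e_1\wedge\dots\wedge e_r$ to $x_0$, and $e_0=-x_0^{-1}\sum_{i\geq1}x_ie_i$. So the Euler class is represented by the punctured axis with coefficient $\langle x_0^{r+1}\rangle$. As $r$ is even, the residue of this form at the origin is nonzero. Hence the Euler class of $E_0$ is $\bar\iota$.

For $\phi$ as in lemma \ref{row}, the bundle $\phi^*E_0$ on $Y_n$ has rank $r$ and nonzero Euler class. It has no nowhere vanishing section, and in particular it is not trivial. \qed

\end{document}
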